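\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mypar}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\may}{\mathrm{may}}
\newcommand{\must}{\mathrm{must}}
\newcommand{\plan}{\mathcal{P}}
\newcommand{\Copy}{\mathsf{Copy}}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\supp}{supp}

\title{Deciding Traces and Tests up to a Per-Step Error\\ for Systems with Nondeterminism and Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trace equivalence is undecidable for finite systems with both nondeterministic and probabilistic choice. We determine how much error must be tolerated to make it decidable: the may, must and may-must probabilities of all traces $w$ can be compared up to a factor $2^{\tau(|w|)}$ if and only if $\tau$ grows at least linearly. The problem is then PSPACE-complete, as it is for ordinary transition systems. The associated undiscounted trace distances can be computed to any precision in polynomial space. The full may-testing preorder is also decidable up to an arbitrarily small error per step. The proofs rest on two rescaling theorems for compositions of min-max functions, one for words and one for strategies.
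\end{abstract}

\section{Introduction}

Nondeterministic probabilistic labelled transition systems (NPLTS) are a standard model of randomised concurrent behaviour~\cite{Seg95}. Bonchi, Sokolova and Vignudelli~\cite{BSV22} derived three trace semantics for them from the theory of convex semilattices. The \emph{may} semantics gives the greatest probability of performing each trace, the \emph{must} semantics gives the least, and the \emph{may-must} semantics gives both. They correspond to probabilistic testing~\cite{YL92} with traces as tests, and come with coinductive proof techniques.

They do not come with an algorithm. Equivalence is undecidable~\cite{HHOS18}, and so is trace refinement~\cite{FKS20}. The familiar relaxations do not help. Already for Rabin automata, one cannot compare probabilities up to a fixed additive error~\cite{CL89} or up to a constant factor~\cite{CKMP22}. The discounted distance of~\cite{HHOS18} can be approximated, but only because it gives long traces a vanishing weight.

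In this paper we allow an error \emph{per step}. If transition probabilities are known up to a factor $2^{\eps}$, then the probability of a trace $w$ is known up to a factor $2^{\eps|w|}$. We show that systems can be compared with this accuracy on all traces at once, for every $\eps>0$ and with no assumption on their structure.

An example shows the difficulty. Take labels $a,b$ and three states that either loop or move to a deadlock. State $u$ loops with probability $\frac14$ on $a$ and $1$ on $b$, state $v$ does the opposite, and state $s$ loops with probability $\frac12$ on both. On either label, let $x$ choose between $u$ and $v$, and let $y$ move to $s$. If $w$ contains $i$ letters $a$ and $j$ letters $b$, then
\[
\may_x(awa)=4^{-\min(i,j)}\ \ge\ \may_y(awa)=2^{-i-j}\ \ge\ \must_x(awa)=4^{-\max(i,j)} .
\]
Along $a^ib^i$ the contributions of $u$ and $v$ move exponentially far apart and then meet again. One therefore cannot make the determinised system finite by rounding off relatively small probabilities.

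Our approach is to rescale. On a logarithmic scale, determinisation is close to a composition of functions built from $\min$, $\max$ and the addition of constants. We prove that whatever a long word achieves with such functions is achieved, proportionally, by words of about any other large length. We then prove a similar statement for strategies in two-player games. This gives the following results.
\begin{enumerate}
\item The three trace equivalences are the kernels of undiscounted distances that can be computed to any precision in polynomial space.
\item They are decidable up to a factor $2^{\tau(|w|)}$ exactly when $\liminf\tau(m)/m>0$, and are then PSPACE-complete.
\item Exact trace inclusion is decidable except at one critical growth rate.
\item The may-testing preorder, with arbitrary finite branching tests, is decidable up to any positive error per step.
\end{enumerate}

The closest earlier work is by Colcombet and Daviaud~\cite{CD16}. They compare distance automata approximately, using factorisation forests to approximate the length-normalised products of min-plus matrices; see also~\cite{DGM17}. May traces lead to max-plus matrices, so computability in that case should also be derivable from their work. Must traces mix $\min$ with $\max$, and tests lead to games. Neither fits that setting, and we know of no earlier polynomial space bound even for purely probabilistic systems.

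\mypar{Synopsis}
Section~\ref{sec:results} states the results. Section~\ref{sec:minmax} sets up min-max functions. Section~\ref{sec:words} proves the rescaling theorem for words (Theorem~\ref{thm:words}), and Section~\ref{sec:traces} applies it to traces. Section~\ref{sec:games} proves the rescaling theorem for strategies (Theorem~\ref{thm:games}), and Section~\ref{sec:tests} applies it to tests.

\section{Approximate semantics for NPLTS, concretely}\label{sec:results}

An NPLTS consists of finite sets $X$ of states and $A$ of labels and, for $x\in X$ and $a\in A$, a finite set $t(x)(a)$ of rational probability distributions on $X$. The semantics of~\cite{BSV22} gives the empty word probability $1$, and
\[
\may_x(aw)=\max_{\Delta\in t(x)(a)}\sum_{y}\Delta(y)\may_y(w),\qquad
\must_x(aw)=\min_{\Delta\in t(x)(a)}\sum_{y}\Delta(y)\must_y(w).
\]
Both are $0$ if $t(x)(a)$ is empty. Two states are may, must or may-must trace equivalent if they agree on the first function, the second, or both.

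We collect these numbers in a vector $f(w)$ indexed by $I=X\times\{\may,\must\}$. Logarithms have base $2$. Let $c$ be the least positive integer such that all nonzero transition probabilities are at least $2^{-c}$. Nonzero entries of $f(w)$ then lie in $[2^{-c|w|},1]$.

\begin{thm}[Rescaling of traces]\label{thm:rescale}
Let $n=|I|$ and $0<\eps\le1$. There is an explicit integer
\[M=2^{O(n^2\log n)}\,(c/\eps)^{2n+6}\]
with the following property. For every word $w$ with $|w|\ge M$ and every $m\ge M$ there is a word $w'$ such that $\bigl||w'|-m\bigr|\le\eps m/2$, the vectors $f(w)$ and $f(w')$ have the same zero entries, and all other entries satisfy
\[\left|\frac{\log f_i(w)}{|w|}-\frac{\log f_i(w')}{|w'|}\right|\le\eps .\]
\end{thm}

\mypar{Trace distances}
For $i,j\in I$ and nonempty $w$, put
\[
\rho_{ij}(w)=\frac1{|w|}\log\frac{f_i(w)}{f_j(w)},\qquad
d_{ij}=\max\bigl(0,\sup_w\rho_{ij}(w)\bigr),\qquad
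\rho^\infty_{ij}=\limsup_{|w|\to\infty}\rho_{ij}(w).
\]
Here $\rho_{ij}(w)=-\infty$ if $f_i(w)=0$, and $\rho_{ij}(w)=+\infty$ if $f_i(w)>0=f_j(w)$. The function $\max(d_{ij},d_{ji})$ is an extended pseudometric that vanishes exactly when $f_i=f_j$. It gives a may distance and a must distance on states, and their maximum is a may-must distance. By induction on words, changing every transition probability by a factor between $2^{-\eps}$ and $2^{\eps}$ moves each state by at most $\eps$.

\begin{thm}\label{thm:pspace}
Given an NPLTS, $i,j\in I$, and a rational $\eps>0$ in binary, one can compute $d_{ij}$ and $\rho^\infty_{ij}$ within $\eps$ in polynomial space. Infinite values are determined exactly.
\end{thm}

Fix any function $\tau\colon\mathbb N\to\R_{\ge0}$. To \emph{decide an equivalence with tolerance $\tau$} is to halt on all inputs, accept two states if they are equivalent, and reject them if their relevant probabilities on some word $w$ differ by a factor greater than $2^{\tau(|w|)}$.

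\begin{thm}[Dichotomy]\label{thm:dichotomy}
Each of the three trace equivalences is decidable with tolerance $\tau$ if and only if $\liminf_{m\to\infty}\tau(m)/m>0$. In that case the problem is PSPACE-complete.
\end{thm}

\begin{cor}\label{cor:exact}
There is an algorithm which, given also a rational $\gamma>0$, decides whether $\gamma^{|w|}f_i(w)\le f_j(w)$ for all $w$, and which halts whenever $\rho^\infty_{ij}\ne-\log\gamma$.
\end{cor}

\mypar{Tests}
Finite may tests~\cite{YL92,JY02} are given by
\[T::=r\mid a.T\mid T+_pT\mid T\oplus T\qquad(r,p\in[0,1]).\]
The constant $r$ succeeds with probability $r$, and external choice is a $\oplus$ of prefixed tests. The \emph{depth} of a test is its nesting depth of prefixes. For $0<\gamma\le1$, define the outcome $v_T^\gamma\in[0,1]^X$ by interpreting $r$, $+_p$ and $\oplus$ pointwise as a constant, a convex combination and a maximum, and by
\[v^\gamma_{a.T}(x)=\gamma\max_{\Delta\in t(x)(a)}\sum_y\Delta(y)v^\gamma_T(y)\qquad(\max\emptyset=0).\]
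The usual outcome is $v_T=v^1_T$. The \emph{may-testing preorder} relates $x$ to $y$ if $v_T(x)\le v_T(y)$ for all $T$.

\begin{thm}\label{thm:tests}
Given an NPLTS and a rational $0<\gamma<1$, one can compute $m^*$ such that, for all states $x,y$,
\[
v_T(x)\le v_T(y)\text{ for all $T$ of depth at most }m^*
\quad\Longrightarrow\quad
v^\gamma_T(x)\le v_T(y)\text{ for all }T.
\]
The premise is decidable.
\end{thm}

Checking the premise thus either refutes the preorder or establishes it up to a factor $\gamma$ per step.

\section{Min-Max Functions and Levels}\label{sec:minmax}

A \emph{min-max function}~\cite{Gun94} of dimension $n$ computes each of its $n$ outputs by applying $\min$ and $\max$ to finitely many terms $z_j+r$, where $r$ is a constant. We require $|r|\le1$. We also require the first coordinate to be a \emph{clock}, that is, to be mapped to $z_1+1$.

An \emph{arena} is a finite directed multigraph with $q$ vertices and no dead ends. Each vertex belongs to Player or to Opponent, and each edge carries a min-max function of dimension $n$.

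\subsection{Configurations}

We need to treat some coordinates as infinitely far apart. So a coordinate will be a pair of reals, its \emph{level} and its \emph{value}. Pairs are ordered lexicographically, and constants are added to the value. A \emph{configuration} $z$ is a vertex together with $n$ such pairs. Its \emph{mode} is what remains when the values are forgotten. There are at most $Q=qn^n$ modes whose levels lie in a given set of at most $n$ levels.

We write $\lambda z$ for $z$ with all values multiplied by $\lambda>0$, and $\|z\|$ for the largest absolute value. The distance $\|z-z'\|$ is infinite if the modes differ. A \emph{shift} $\theta$ assigns a real to each level, and $z+\theta$ adds it to all values at that level. The \emph{spread} of $z$ is
\[\spr(z)=\min_\theta\|z-\theta\|,\]
half the largest difference between two values at the same level.

Let $z\cdot u$ be the configuration reached along a path $u$. Induction on expressions and paths gives the following facts.
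\begin{enumerate}
\item[(P1)] The mode of $z\cdot u$ depends only on $u$ and the mode of $z$.
\item[(P2)] On each mode, $z\mapsto z\cdot u$ is monotone and commutes with shifts. Hence it does not increase distances.
\item[(P3)] Each coordinate of $z\cdot u$ has the level of some coordinate of $z$, and a value within $|u|$ of that coordinate's value. Hence $\|z\cdot u-\theta\|\le\|z-\theta\|+|u|$.
\item[(P4)] For a single edge $a$, $\|(\lambda z)\cdot a-\lambda(z\cdot a)\|\le1+\lambda$.
\end{enumerate}

\begin{lem}[Splitting a level]\label{lem:split}
Suppose that all values of $z$ at level $\ell$ have distance at least $\delta$ from a real $b$. Obtain $z^\sharp$ by moving those above $b$ to a new level just above $\ell$. After the two levels are merged again, $z^\sharp\cdot u$ is within $2\max(0,|u|-\delta)$ of $z\cdot u$.
\end{lem}
\begin{proof}
Suppose $|u|\le\delta$. By (P3), all terms compared along $u$ have value at most $b$ at the lower level and at least $b$ at the upper level. So merging preserves the result of every $\min$ and $\max$. If $|u|>\delta$, first move both halves away from $b$ by $|u|-\delta$, and apply (P2) to both evaluations.
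\end{proof}

\subsection{Copying Plans}

A \emph{plan} from $z$ is a finite tree of plays starting in $z$. At each non-leaf node it follows one edge if the vertex belongs to Player, and all edges otherwise. It is a \emph{$k$-plan} if all its non-leaf nodes have exactly $k$ levels.

\begin{defi}
A plan $\plan$ from $z$ can be \emph{copied at scale $\lambda$ with cost $e$} if there is a plan from $\lambda z$ each of whose leaves is within $e$ of $\lambda y$ for some leaf $y$ of $\plan$. We write $\Copy(k;\lambda,\alpha,\beta)$ if, for all $m$, every $k$-plan of height at most $m$ can be copied at scale $\lambda$ with cost $\alpha m+\beta$.
\end{defi}

When constructing a copy we let Player \emph{jump} to other configurations of the same mode, paying the distance. By (P2), omitting the jumps moves each leaf by at most the total paid on its branch. In particular, costs add when plans are copied piece by piece.

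Both rescaling theorems are proved by downward induction on $k$. The case $k=n+1$ is trivial, since only plans of height $0$ qualify. The induction hypothesis is used only through the next lemma.

\begin{lem}\label{lem:wide}
Assume $\Copy(k+1;\lambda,\alpha,\beta)$ with $\alpha\ge0$ and $\beta\ge1+\lambda$. Let $\delta\ge1$ be an integer. Let $\plan$ be a $k$-plan of height at most $m$ whose nodes, other than the root and the leaves, have spread at least $n\delta$. Then $\plan$ can be copied at scale $\lambda$ with cost
\[3(n+1)(2+m/\delta)(\alpha\delta+\beta).\]
\end{lem}
\begin{proof}
We cut $\plan$ into pieces. The first step is a piece, and costs at most $1+\lambda$ by (P4). At the start of each later piece, some level has a gap of at least $2\delta$ between consecutive values. Split the level in the middle of this gap. Continue until $\delta$ steps have passed, a leaf is reached, or one of the two halves becomes empty.

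By Lemma~\ref{lem:split}, splitting does not change the values along this piece. The split piece is a $(k+1)$-plan, so it has a copy with cost $e=\alpha\delta+\beta$. The clock shows that this copy has height at most $\lambda\delta+e$. By Lemma~\ref{lem:split} with $\lambda\delta$ in place of $\delta$, undoing the split adds at most $2e$. So each piece costs at most $3e$.

It remains to count the pieces on a branch. Let $\Phi(z)\in[0,2n\delta]$ be the sum, over the levels, of the Lebesgue measure of the $\delta$-neighbourhood of the values at that level. By (P3), a piece of length $t$ increases $\Phi$ by at most $2nt$. If a half becomes empty, the increase is at most $2nt-2\delta$, since the neighbourhoods of the two halves share at most one point. So at most $n+nm/\delta$ pieces end in this way. At most $m/\delta$ pieces have full length, and there remain the first and the last. The total is at most $(n+1)(2+m/\delta)$.
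\end{proof}

\section{Rescaling Words}\label{sec:words}

In this section the arena has a single vertex, which belongs to Player. Edges are letters, plans are words, and $Q=n^n$.

\begin{thm}\label{thm:words}
For all $k\geq 1$, $\lambda>0$ and $0<\eps\le1$ we have $\Copy(k;\lambda,\eps\lambda,(1+\lambda)N)$, where
\[N=N(n,\eps)=(32n)^{8n^2}\eps^{-2n}.\]
\end{thm}

Assume that the statement holds for $k+1$, for all $\lambda$ and $\eps$, with $D\eps^{-\nu}$ in place of $N$. Here $D\ge Q$ and $0\le\nu\le2n-2$; the induction starts with $D=Q$ and $\nu=0$. With $\delta=\lceil\eps m\rceil$, the cost in Lemma~\ref{lem:wide} is at most
\begin{equation}\label{eq:wide}
18n\bigl(\eps\lambda m+(1+\lambda)D\eps^{-\nu-1}\bigr).
\end{equation}
For the induction step, fix $\eps\le1/(440n^2)$ and put $m_0=D\eps^{-\nu-2}$.

\subsection{Short Loops Suffice}

By (P1), the modes form a finite graph. Fix a strongly connected component $\mathcal K$ whose modes have $k$ levels, and a mode $\sigma_0\in\mathcal K$. For a path $u$ in $\mathcal K$, let $0\cdot u$ be the result of following $u$ from its initial mode with all values $0$. Let $b(u)\in\R^{2k}$ list, for each level of $0\cdot u$, the largest value and the negative of the smallest value. By (P2) and (P3), $\|b(u)\|\le|u|$ and
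\begin{equation}\label{eq:b}
b(uv)\ \le\ b(u)+b(v)\ \le\ b(uv)+2\spr(0\cdot u).
\end{equation}
Inequalities, and the addition of scalars, are componentwise.

\begin{lem}\label{lem:loops}
For each path $u$ in $\mathcal K$ there are loops $o_i$ at $\sigma_0$, of length at most $3m_0$, and reals $\alpha_i\ge0$ such that
\[\sum_i\alpha_ib(o_i)\le b(u)+2Q+880n^2\eps|u|.\]
\end{lem}
\begin{proof}
Put $\eps_j=\eps2^{-j/(\nu+2)}$ and $\eta_j=\prod_{i<j}(1+110n\eps_i)-1$. Since $\sum_i\eps_i\le2(\nu+2)\eps\le4n\eps$, we have $\eta_j\le880n^2\eps$. We prove the claim for $|u|\le2^jm_0$, with last term $\eta_j|u|$, by induction on $j$.

For $j=0$, close $u$ into a loop at $\sigma_0$ with two paths of length at most $Q$.

Now let $m=|u|$ satisfy $2^jm_0<m\le2^{j+1}m_0$. Then $\eps_jm\ge D\eps_j^{-\nu-1}\ge Q$. Put $\delta=\lceil\eps_jm\rceil$ and $h=n\eps_jm$, so that $n\delta\le2h$ and $Q\le h$. Follow $u$ from $0$, and call a time \emph{narrow} if the spread is less than $n\delta$. Write $u=u_1u_2u_3$, cutting at the last narrow time not after $m/2$ and at the next narrow time. If there is no next one, $u_3$ is empty. Then $|u_1|,|u_3|\le m/2$, and by~\eqref{eq:b},
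\[b(u_1)+b(u_2)+b(u_3)\le b(u)+8h.\]
Apply~\eqref{eq:wide} to $u_2$, started in $0\cdot u_1$, with $\lambda=1/3$ and with $\eps_j$ for $\eps$. We get a copy $v$ with cost $30h$. It is a path in $\mathcal K$, and the clock gives $|v|\le|u_2|/3+30h\le m/2$. Since $0\cdot u_1$ has spread at most $2h$, (P2) gives $3b(v)\le b(u_2)+94h$. Therefore
\[b(u_1)+3b(v)+b(u_3)\le b(u)+102h,\qquad |u_1|+3|v|+|u_3|\le m+90h.\]
Apply the induction hypothesis to $u_1,v,u_3$ and add the results with weights $1,3,1$. The resulting combination of loops is at most
\[b(u)+102h+10Q+\eta_j(m+90h)\le b(u)+2Q+\eta_{j+1}m.\qedhere\]
\end{proof}

\begin{rem}
Approximating a long path by a nonnegative combination of short ones is a familiar idea for periodic metrics~\cite{Bur92} and in first-passage percolation~\cite{Ale97}. The additional step here is to shrink the excursion $u_2$, which cannot be cut cheaply.
\end{rem}

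\subsection{Proof of Theorem~\ref{thm:words}}

First consider a word of length $m\ge1$, started in any configuration, whose modes stay in one component $\mathcal K$. Put $\delta=\lceil\eps m\rceil$. If the spread is never below $n\delta$, use~\eqref{eq:wide}. Otherwise cut the word at the first and the last time it is, and copy the two outer parts by~\eqref{eq:wide}.

Let the middle part $u$ lead from $z$ to $z'$, and take for $\sigma_0$ the mode of $z$. Apply Lemma~\ref{lem:loops} to $u$. By Carath\'eodory's theorem for cones, at most $2n$ loops are needed. Let $u'$ run $\lfloor\lambda\alpha_i\rfloor$ times through each $o_i$ and then move to the mode of $z'$ in at most $Q$ steps. By~\eqref{eq:b},
\[b(u')\le\lambda b(u)+E,\qquad E=\lambda(2Q+880n^2\eps m)+6nm_0+Q.\]
Both $z$ and $z'$ have spread below $n\delta$, so $0\cdot u$ has spread below $2n\delta$. Hence $\|0\cdot u'-\lambda(0\cdot u)\|\le E+4\lambda n\delta$, and by (P2),
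\[\|(\lambda z)\cdot u'-\lambda z'\|\le E+6\lambda n\delta.\]
As $\delta\le\eps m+1$ and $Q\le m_0$, the three parts together cost at most $922n^2\eps\lambda m+51n(1+\lambda)m_0$.

An arbitrary $k$-plan changes component fewer than $Q$ times. Copy the letters responsible by (P4), and the stretches between them as above. The total cost is at most
\[922n^2\eps\lambda m+52nQ(1+\lambda)D\eps^{-\nu-2}.\]
Replacing $\eps$ by $\eps/(922n^2)$ proves the statement for $k$ and all $\eps\le1$. The exponent $\nu$ has grown by $2$, and $D$ by a factor of at most $52nQ(922n^2)^{2n}\le(32n)^{7n}$. After at most $n$ such steps, $\nu\le2n$ and $D\le(32n)^{8n^2}$.\qed

\section{May / Must Traces up to a Per-Step Error}\label{sec:traces}

\subsection{From Probabilities to Min-Max Functions}\label{sec:encoding}

Replacing a sum by its largest term loses a bounded factor. We do this once per block of $L$ letters, so that the loss per letter is small.

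Let $n=|I|$. For $u\in A^L$ we have $f(uw)=F_u(f(w))$. By induction on the length of $u$, each coordinate of $F_u$ is a maximum or a minimum of finitely many linear forms with coefficients in $\{0\}\cup[2^{-cL},1]$. Add to $I$ a clock at level $1$ and a coordinate $\bot$ at level $0$ that is mapped to itself. Replace each form $\sum_jp_jz_j$ by
\[\max\Bigl(z_\bot,\ \max_{p_j>0}\bigl(z_j+\tfrac{\log p_j}{cL}\bigr)\Bigr).\]
This turns each block $u$ into a min-max function of dimension $n+2$.

Say that a configuration \emph{represents} $g\in\R_{\ge0}^I$ \emph{within} $e$ if the zero entries of $g$ have level $0$, and every other entry has level $1$ and a value $z_i$ with $|\log g_i-cLz_i|\le e$. The successor under $u$ then represents $F_u(g)$ within $e+\log n$. Both levels always remain occupied.

\begin{proof}[Proof of Theorem~\ref{thm:rescale}]
Put $\eta=\eps/(14c)$, $L=\lceil n/\eta\rceil$, $N=N(n+2,\eta)$ and $M=L\lceil N/\eta\rceil$. Write $w=w_1v$, where $w_1$ consists of $s$ blocks and $|v|<L$. Some configuration $z$ with all values $0$ represents $f(v)$ within $cL$. Reading the blocks of $w_1$ from right to left leads to a configuration $y$ that represents $f(w)$ within $cL+s\log n$. Hence, for nonzero entries,
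\begin{equation}\label{eq:profile}
\left|\frac{\log f_i(w)}{|w|}-\frac{cy_i}{s}\right|\le\frac{2c}{s}+\eta .
\end{equation}
Let $\lambda=m/(sL)$, and note that $\lambda z=z$ and $s,\lambda s\ge N/\eta$. Theorem~\ref{thm:words} gives a word $w_1'$ of $s'$ blocks leading from $z$ to some $y'$ with $\|y'-\lambda y\|\le3\eta\lambda s$. The clock gives $|s'-\lambda s|\le3\eta\lambda s$. Since $\|y'\|\le s'$, it follows that $\|y'/s'-y/s\|\le6\eta$.

Take $w'=w_1'v$. Its length is within $4\eta m$ of $m$. The zero entries agree because $y$ and $y'$ have the same mode. Finally $s\ge1/\eta$ and $s'\ge1/(2\eta)$, so~\eqref{eq:profile} for $w$ and for $w'$ bounds the required difference by $12c\eta+2\eta\le\eps$.
\end{proof}

\subsection{Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
We may assume $\eps\le1$. Let $\rho^*$ be the maximum of $\rho_{ij}(w)$ over $M\le|w|\le3M$. Apply Theorem~\ref{thm:rescale} first with $m=2M$, and then to a maximising word with $m\to\infty$. We get
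\begin{equation}\label{eq:window}
\rho_{ij}(w)\le\rho^*+2\eps\ \text{ whenever }|w|\ge M,\qquad \rho^\infty_{ij}\ge\rho^*-2\eps .
\end{equation}
This also holds for infinite values. So words of length at most $3M$ determine $d_{ij}$ and $\rho^\infty_{ij}$ within $2\eps$.

The number $\log M$ is polynomial in the input size. Guess such a word from right to left, keeping its length in binary and $f(w)$ in floating point. The exponents have polynomially many bits, and zeros are stored exactly. All arithmetic is on nonnegative numbers, so polynomially long mantissas suffice to perform each update within a factor $2^{\eps/2}$. The updates are monotone and homogeneous, so these factors multiply, and we obtain $\rho_{ij}(w)$ within $\eps$. Its finite values lie in $[-c,c]$. Savitch's theorem and binary search now give both quantities within $4\eps$ in polynomial space. Replace $\eps$ by $\eps/4$.
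\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Search for a violating word. One exists if $\rho^\infty_{ij}>-\log\gamma$. In parallel, search for $\eps$ with $\rho^*+2\eps<-\log\gamma$. By~\eqref{eq:window}, one exists if $\rho^\infty_{ij}<-\log\gamma$, and then only words shorter than $M$ need to be checked.
\end{proof}

\begin{rem}
The same algorithm approximates the logarithm of the lower spectral radius $\lim_m\min_{|w|=m}\|P_w\|^{1/m}$ of any finite set of nonnegative rational matrices $P_a$. Scale them to be substochastic and send the missing mass to a deadlock. The row sums of $P_w$ are then the numbers $\may_x(wa)$, and Theorem~\ref{thm:rescale} applies. For matrices with entries of both signs, approximation is impossible~\cite{TB97}.
\end{rem}

\subsection{The Dichotomy}

The lower bounds use standard reductions. The passage from inclusion to equivalence follows~\cite{HHOS18}.

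\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose $\tau(m)\ge\eps m$ for all $m\ge m_1$, with $\eps>0$ rational. Compare the states exactly on words shorter than $m_1$, and compute their distance within $\eps/3$. Accept if no difference is found and the estimate is below $\eps/2$. This takes polynomial space.

For hardness, recall that equivalence of nondeterministic finite automata is PSPACE-hard~\cite{SM73}. Add to both automata a rejecting sink, reachable from every state by every letter, and regard them as NPLTS with Dirac distributions. For may and may-must, add a transition with a new label $\#$ from each accepting state to a deadlock. For must, add it from each rejecting state. Trace equivalence is then language equivalence. All probabilities are $0$ or $1$, so any difference exceeds the tolerance.

Now suppose $\liminf\tau(m)/m=0$. It is undecidable whether a Rabin automaton with rational probabilities accepts some word $w$ with probability $P(w)>\frac12$~\cite{Paz71,GO10}. Regard such an automaton as an NPLTS with initial state $s$. On $\#$, let accepting states return to $s$, and let the others move to a deadlock $o$. Let a new state $y$ loop on the original letters and, on $\#$, move to $y$ or $o$ with equal probability. If $w_1,\dots,w_k,v$ use only original letters, and $a$ is an original letter or $\#$, then the trace $w_1\#\cdots w_k\#va$ has probability $\prod_iP(w_i)$ from $s$ and $2^{-k}$ from $y$.

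If $P\le\frac12$ everywhere, then $\may_s\le\may_y$. Otherwise, repeating a witness gives $\eta>0$ and words of every large length $m$ with $\may_s/\may_y\ge2^{\eta m}$. One of them exceeds the tolerance. For may and may-must, compare two new states that choose, on another new label, among $\{s,y,o\}$ and among $\{y,o\}$. For must, use $\{s,y\}$ and $\{s\}$. These states are equivalent in the first case and must be rejected in the second.
\end{proof}

\section{Rescaling Strategies}\label{sec:games}

We return to arbitrary arenas. Opponent can prevent Player from repeating a loop, so the argument of Section~\ref{sec:words} is no longer available.

\begin{thm}\label{thm:games}
From $n,q,k$ and a rational $\eps>0$ one can compute integers $\Lambda,N\ge2$ such that $\Copy(k;\lambda,\eps\lambda,N\lambda)$ holds for all $\lambda\in\{1,\Lambda,\Lambda^2,\dots\}$.
\end{thm}

Fix a small rational $\eps>0$, and let $\Lambda_0,N_0$ be the numbers for $k+1$ and $\eps$. Throughout this section, constants in $O(\cdot)$ are computable from $n$ alone. Lemma~\ref{lem:wide} gives:
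\begin{enumerate}
\item[(W)] Let $h\ge N_0/\eps$ be an integer and $\mu$ a power of $\Lambda_0$. A $k$-plan of height at most $h$ whose non-leaf nodes have spread at least $nh$ can be copied at scale $\mu$ with cost $O(\eps\mu h)$.
\end{enumerate}
We fix a set of $k$ levels, so that shifts are vectors in $\R^k$.

\subsection{Rescaling a Potential}

A \emph{potential with slope $p\in\R^k$} is a function $U$ on configurations which, on each mode, is constantly $+\infty$, constantly $-\infty$, or finite and $1$-Lipschitz with
\[U(z+\theta)=U(z)-p\cdot\theta .\]
It comes with a set of \emph{active} modes, which have $k$ levels and on which it is finite. It is \emph{stable up to spread $B$} if, from each configuration of active mode and spread at most $B$, Player can ensure that one step increases $U$ by at most $\eps$.

\begin{lem}\label{lem:pump}
One can compute an integer $R\ge N_0/\eps$ and a power $\Lambda>1$ of $\Lambda_0$ with the following property. Let $U$ be stable up to spread $(n+2)R$, let $U(y)<\infty$ and $\spr(y)\le nR$, and let $\lambda$ be a power of $\Lambda$. From $\lambda y$, with jumps of total cost $O(\eps\lambda R)$, Player can force a configuration $\lambda z$ such that
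\begin{enumerate}
\item[(a)] $U(z)\le U(y)+O(\eps R)$;
\item[(b)] $\|z-\theta\|\le\|y-\theta\|+2R$ for all shifts $\theta$;
\item[(c)] the clock of $z$ is at least that of $y$, and exceeds it by at least $R$ if the mode of $z$ is active.
\end{enumerate}
\end{lem}

The idea is to find two radii at which $U$ looks almost the same, and to repeat the region between them as often as needed.

\begin{proof}
\emph{Choosing two radii.} For each mode $\sigma$ on which $U$ is finite, let $U(\sigma)$ be the value of $U$ at the zero configuration of that mode. For $r>0$, put $V_r(z)=(U(rz)-U(\sigma))/r$ on these modes. All $V_r$ are $1$-Lipschitz, vanish at zero and have slope $p$. By rounding on a grid in $[-2,2]^n$, we can compute $J$, independent of $U$, such that among any $J+1$ of them there are two that differ by at most $\eps$ whenever $\spr(z)\le2$.

Choose $Q^2+1$ multiples $r'$ of $2n\lceil N_0/\eps\rceil$ whose intervals $(\eps r',4\Lambda_0^Jr']$ are disjoint. Let $R$ be the largest $\Lambda_0^Jr'$, and let $\Lambda=\Lambda_0^{J!}$. One interval contains none of the numbers $|U(\sigma)-U(\sigma')|$. Among its radii $r',\Lambda_0r',\dots,\Lambda_0^Jr'$ we find $r<\Gamma r\le R$ such that
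\begin{enumerate}
\item[(i)] $|V_r(z)-V_{\Gamma r}(z)|\le\eps$ whenever $\spr(z)\le2$;
\item[(ii)] each $|U(\sigma)-U(\sigma')|$ is at most $\eps r$ or greater than $4\Gamma r$.
\end{enumerate}
By the choice of $\Lambda$, we have $\lambda=\Gamma^{i^*}$ for an integer $i^*\ge0$.

By (ii), the relation $|U(\sigma)-U(\sigma')|\le\eps r$ is an equivalence. Let $K(\sigma)$ be the least $U(\sigma')$ in the class of $\sigma$. Then
\begin{equation}\label{eq:K}
U(\sigma')\le U(\sigma)+4\Gamma r\quad\Longrightarrow\quad K(\sigma')\le K(\sigma).
\end{equation}
For $0\le i\le i^*$ and $z$ of mode $\sigma$, define
\[U_i(z)=\Gamma^iU(z/\Gamma^i)+(\lambda-\Gamma^i)K(\sigma).\]
For $i<i^*$ and $z=\Gamma^{i+1}rz'$, the difference $U_{i+1}(z)-U_i(z)$ equals
\[\Gamma^{i+1}r\bigl(V_r(z')-V_{\Gamma r}(z')\bigr)+(\Gamma^{i+1}-\Gamma^i)\bigl(U(\sigma)-K(\sigma)\bigr).\]
Hence
\begin{equation}\label{eq:glue}
|U_{i+1}(z)-U_i(z)|\le2\eps\Gamma^{i+1}r\qquad\text{if }\spr(z)\le2\Gamma^{i+1}r .
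\end{equation}

\emph{The strategy.} Let $h=r/(2n)$. The \emph{stage} of $z$ is the largest $i\le i^*$ such that $i=0$ or $\spr(z)\ge\Gamma^ir$. Player proceeds in blocks. At $z$ of stage $i$, she considers the plan from $z/\Gamma^i$ that follows the moves given by stability. It stops after $h$ steps, or at an inactive mode, or, if $i\ge1$, when the spread falls below $nh=r/2$. If $i=0$ she plays this plan, and otherwise she copies it at scale $\Gamma^i$ by (W). Call $\omega=\Gamma^ir$ the \emph{weight} of the block. At cost $O(\eps\omega)$ she arrives exactly at $\Gamma^i$ times a leaf. She stops playing blocks when the mode is inactive or the clock has advanced by at least $\lambda R$ in total.

The total advance is at most $2\lambda R$. By (P3), a block increases $\|z-\theta\|$ by at most its advance. This gives (b) and (c). It also shows that stability is only used up to spread $(n+2)R$ at stage $i^*$. At lower stages it is used up to spread $\Gamma r+h\le2R$.

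The total weight is $O(\lambda R)$. Indeed, a block of $h$ steps has weight $2n$ times its advance. A block stopped by small spread lowers the spread by at least $\omega/2$, and the total decrease of the spread is at most $(n+2)\lambda R$. The last block has weight at most $\lambda R$.

\emph{The potential.} If a mode with $U=-\infty$ is reached, (a) is trivial. Otherwise consider a block of stage $i$ from mode $\sigma$ to mode $\sigma'$. The first summand of $U_i$ grows by at most $\eps\Gamma^ih$. The second is zero if $i=i^*$. If $i<i^*$, the plan stays within $\Gamma r+h$ of a single shift. The Lipschitz and slope conditions then give $U(\sigma')\le U(\sigma)+2(\Gamma r+h)+\eps h\le U(\sigma)+4\Gamma r$. By~\eqref{eq:K}, the second summand does not grow.

After the block, the stage has either risen by one, with spread below $2\Gamma^{i+1}r$, or has not risen. By~\eqref{eq:glue}, a rise changes the potential by at most $2\eps$ times the weight of the next block. A fall changes it by at most $\sum_{j\le i}2\eps\Gamma^jr\le4\eps\omega$. In the same way, passing from and to $U_{i^*}$ at the beginning and the end changes it by $O(\eps\lambda r)$. Altogether $U_{i^*}$ grows by $O(\eps\lambda R)$. Since $U_{i^*}(\lambda z)=\lambda U(z)$, this is (a).
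\end{proof}

\subsection{Proof of Theorem~\ref{thm:games}}

Player follows a guide in the given plan and controls her deviation from it by a quadratic potential. This part of the argument adapts Blackwell's approachability strategy~\cite{Bla56} and the extremal shift of Krasovskii and Subbotin~\cite{KS88}.

Take $R,\Lambda$ from Lemma~\ref{lem:pump}, and put $B=(n+2)R$ and $H=\lceil(4B+2R)/\eps\rceil$. Let $\lambda$ be a power of $\Lambda$. Let $\plan$ be a $k$-plan of height at most $m$, and assume for now that $m\ge H^2$.

Player plays in phases. Between phases she is at $\lambda(y-\theta)$, where $y$ is a node of $\plan$ and $\theta$ is a shift. Initially $y$ is the root and $\theta=0$. Put
\[E=\frac{\text{cost so far}}{\lambda}+\frac{\|\theta\|_2^2}{2m},\qquad p=\frac{\theta}{m}.\]
We shall check that $\|p\|_1\le\frac12$ always holds. If $y$ is a leaf, she jumps to $\lambda y$ and is done. Otherwise there are two kinds of phase.

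\mypar{Wide phases}
If $\spr(y)\ge nR$, she follows $\plan$ for $R$ steps, stopping early at a leaf or when the spread falls below $nR$. By (W) and (P2) she copies this piece with cost $O(\eps\lambda R)$, keeping $\theta$ unchanged.

\mypar{Narrow phases}
If $\spr(y)<nR$, consider the descendants $y'$ of $y$ at depth $t(y')\le H$, including $y$. Set $U=-\infty$ on the modes of the leaves among them. On all other modes set
\[U_{y'}(z)=\min_{\xi\in\R^k}\bigl(\|z+\xi-y'\|+p\cdot\xi\bigr),\qquad U(z)=\min_{y'}\bigl(U_{y'}(z)+\eps\,t(y')\bigr).\]
If $z$ has the mode of $y'$, the first minimum is attained, because all $k$ levels are occupied and $\|p\|_1\le\frac12$. Otherwise it is $+\infty$. So $U$ is a potential with slope $p$, and $U(y)\le0$.

Call a mode on which $U$ is finite \emph{deep} if, at some configuration of this mode with spread at most $B$, the second minimum is attained at depth $H$. Let the other finite modes be active. Then $U$ is stable up to spread $B$. Indeed, a minimising $y'$ is not a leaf and has depth less than $H$, so Player can imitate the step of $\plan$ at $y'$ and use (P2).

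Apply Lemma~\ref{lem:pump}, shifted by $-\lambda\theta$. Player reaches some $\lambda(z-\theta)$ with cost $O(\eps\lambda R)$. By (b) and (P3), each of our descendants $y'$ with the mode of $z$ satisfies $\|z-y'\|\le2H$. If $U(z)=-\infty$, she jumps to $\lambda$ times a leaf, with cost at most $\lambda(2H+\|\theta\|_\infty)$, and is done.

Otherwise she selects $y'$. If the mode is active, she takes a minimiser, so that $U_{y'}(z)\le O(\eps R)$ by (a). If it is deep, she takes a node of depth $H$ witnessing this. The function $U_{y'}-U$ is $2$-Lipschitz and invariant under shifts, and $\spr(z)\le B$. So in the deep case
\[U_{y'}(z)\le U(z)-\eps H+4B\le O(\eps R)-2R.\]
Let $\xi$ attain $U_{y'}(z)$, and put $e=\|z+\xi-y'\|$. She jumps to $\lambda(y'-\theta-\xi)$ with cost $\lambda e$, and continues with $y'$ and $\theta+\xi$.

Since $e+p\cdot\xi\ge\frac12\|\xi\|_\infty-2H$, we have $\|\xi\|_\infty=O(H)$. Thus $\|\xi\|_2^2/(2m)=O(1)=O(\eps R)$, and the phase increases $E$ by at most
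\[O(\eps R)+e+p\cdot\xi=O(\eps R)+U_{y'}(z).\]

\mypar{The total cost}
There is therefore a constant $\kappa=O(1)$ such that each phase, apart from the final jump, increases $E$ by at most $\kappa\eps R$, and each phase ending in a deep mode increases it by at most $\kappa\eps R-2R$. Take $\eps$ so small that $20\kappa\eps\le1/(4n^2)$.

Call a phase \emph{long} if it is a wide phase of $R$ steps or a narrow phase ending in an active mode. Let $P$ be the number of long phases so far. A shorter wide phase is either the latest phase or is followed by a narrow one. If that one ends in a deep mode, the two together do not increase $E$. Hence $E\le\kappa\eps R(2P+1)$.

By (c), the clock of $y-\theta$ has advanced by at least $PR$ minus the sum of the numbers $e$, and that sum is at most $E$. It has advanced by at most $m+\|\theta\|_\infty$. Since $\|\theta\|_\infty\le\sqrt{2mE}\le m+E$, we get $PR\le2(m+E)$. Combining these bounds gives
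\[E\le10\kappa\eps m,\qquad\|\theta\|_\infty\le m\sqrt{20\kappa\eps}.\]
In particular $\|p\|_1\le\frac12$ is preserved from phase to phase.

The number $P$ is bounded, and since $E\ge0$, so is the number of deep phases. The strategy therefore terminates. Its cost, including the last phase and the final jump, is $O(\lambda\sqrt\eps\,m+\lambda H)$. Replacing $m$ by $\max(m,H^2)$, we get cost $O(\lambda\sqrt\eps\,m+\lambda H^2)$ for all $m$. As $\eps$ can be chosen arbitrarily small and all constants are computable, the theorem follows.\qed

\section{From traces to tests}\label{sec:tests}

\subsection{The simulation game}

A position is a pair $(x,\Theta)$ with $x\in X$ and a row vector $\Theta\in\R_{\ge0}^X$. A round consists of three moves.
\begin{enumerate}
\item Opponent chooses $a\in A$ and $\Delta\in t(x)(a)$.
\item Player chooses nonnegative matrices $(P_{x'})_{x'\in\supp\Delta}$. Each row $y$ of $\sum_{x'}\Delta(x')P_{x'}$ must be bounded by a convex combination $\Delta_y$ of $t(y)(a)$, where $\Delta_y=0$ if this set is empty.
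\item Opponent chooses $x'\in\supp\Delta$, and the next position is $(x',\Theta P_{x'})$.
\end{enumerate}
Opponent may instead \emph{pass}. This also takes three moves, and leaves the position unchanged. Player wins the $m$-round game if the final vector has $\|\Theta\|_1\ge1$.

The next lemma is a finite-depth form of the characterisation of may testing by simulations, due to Jonsson and Yi~\cite{JY02}. We include a proof in our notation.

\begin{lem}\label{lem:sim}
Player wins the $m$-round game from $(x,\Theta)$ if and only if $v_T(x)\le\Theta\cdot v_T$ for all $T$ of depth at most $m$.
\end{lem}
\begin{proof}
The forward direction is by induction on $T$. For constants, let Opponent pass throughout. The cases $+_p$ and $\oplus$ are immediate. For $a.T$ with $t(x)(a)\ne\emptyset$, let Opponent choose a maximising $\Delta$. Player's winning reply gives
\[\Theta\cdot v_{a.T}\ge\sum_{x'}\Delta(x')\,(\Theta P_{x'})\cdot v_T\ge\sum_{x'}\Delta(x')v_T(x')=v_{a.T}(x).\]

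For the converse, let $S^m_x$ be the set of $\Theta$ satisfying the inequalities. It is nonempty, closed, convex and upward closed. Vectors in $S_x^0$ have $\|\Theta\|_1\ge1$, and $S_x^{m+1}\subseteq S_x^m$. So it suffices to answer $(a,\Delta)$ from $\Theta\in S_x^{m+1}$ with $\Theta P_{x'}\in S^m_{x'}$ for all $x'$.

The nonnegative multiples of outcomes of depth at most $m$ form a convex cone $C$ closed under maxima. For strictly positive $g\in\R^X$, put $h_{x'}(g)=\sup\{v(x')\mid v\in C,\ v\le g\}$. This function is concave, monotone and homogeneous. A supergradient $\Xi$ at $g$ therefore satisfies $\Xi\ge0$, $\Xi\cdot g=h_{x'}(g)$, and $\Xi\cdot g'\ge h_{x'}(g')$ for all $g'$. In particular $\Xi\in S^m_{x'}$.

Suppose that the polytope $Z$ of vectors $\sum_y\Theta(y)\Delta_y$ misses $S=\sum_{x'}\Delta(x')S^m_{x'}$. The set $S$ is convex and upward closed. It is also closed, being a sum of closed subsets of the orthant. So some $g\ge0$ separates the two strictly, and since $Z$ is compact we may take $g$ strictly positive. Then
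\[\max_{\Theta'\in Z}\Theta'\cdot g<\sum_{x'}\Delta(x')h_{x'}(g).\]
As $C$ is closed under maxima, a single $v\le g$ in $C$ comes arbitrarily close to all these suprema. It is a multiple of some $v_T$, and $\Theta\cdot v_{a.T}<v_{a.T}(x)$, a contradiction.

Hence some $\Theta'=\sum_y\Theta(y)\Delta_y$ equals $\sum_{x'}\Delta(x')\Theta_{x'}$ with $\Theta_{x'}\in S^m_{x'}$. Put $P_{x'}(y,y')=\Delta_y(y')\Theta_{x'}(y')/\Theta'(y')$, or $0$ if the denominator vanishes. This move is legal, and $\Theta P_{x'}=\Theta_{x'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tests}}

By Lemma~\ref{lem:sim}, the premise says that Player wins the $m^*$-round game from $(x,\delta_y)$, where $\delta_y$ is the Dirac distribution. This is a first-order sentence over the real field, so it is decidable by Tarski's theorem. To find $m^*$, fix a rational $0<\eps\le1$ with $\gamma2^{16\eps}<1$.

\mypar{A finite arena}
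The legal replies to $(a,\Delta)$ form a bounded, convex set that is downward closed among nonnegative matrices. Let $P^\circ$ be the reply in which row $y$ of every matrix is the average of $t(y)(a)$, or zero if this set is empty. Every legal reply $P$ vanishes wherever $P^\circ$ does. Choose a rational $\eta>0$ with $1-\eta\ge2^{-\eps}$. Round $(1-\eta)P+\eta P^\circ$ down to multiples of the least positive entry of $\eta P^\circ$. The result is legal and is at least $2^{-\eps}P$. So Player can restrict herself to finitely many replies, losing a factor of at most $2^\eps$ per round.

Enlarge $c$ so that these matrices have row sums at most $2^c$ and nonzero entries at least $2^{-c}$. Let $L=\lceil|X|/\eps\rceil$, and group the rounds into blocks of $L$. The vertices of our arena record the state at the start of the current block and the moves made in it. Its coordinates are $X$, $\bot$ and a clock. The edge completing a block applies the product of the block's matrices, encoded as in Section~\ref{sec:encoding}. All other edges only advance the clock. The initial configuration represents $\delta_y$ and has all values $0$, so scaling does not change it.

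Apply Theorem~\ref{thm:games} with $k=2$ and error $\eps'=\eps/(6cL)$ to obtain $\Lambda,N$. Choose a multiple $m_0$ of $L$ with $N\le3\eps'm_0$. Finally choose $m^*\ge\Lambda m_0$ such that
\begin{equation}\label{eq:tail}
\sum_{t>m^*}(\gamma2^{16\eps})^t\le1-\gamma .
\end{equation}

\mypar{Deep tests}
Assume the premise, and let $t\ge m_0$. Choose a power $\lambda$ of $\Lambda$ and a number $m=2^jm_0\le\Lambda m_0$ with $2t\le\lambda m\le4t$. Player wins the $m$-round game, so with the restricted replies she can ensure $\|\Theta\|_1\ge2^{-\eps m}$. This is a $2$-plan of height $3m$. At each leaf, some coordinate in $X$ has level $1$ and a value $z_i$ with
\[cLz_i\ge-\eps m-(m/L+1)\log|X|\ge-3\eps m .\]
Copy this plan at scale $\lambda$. The cost is at most $\lambda(3\eps'm+N)\le\eps\lambda m/(cL)$. Each leaf of the copy lies at the end of a block, after at least $\lambda m/2\ge t$ rounds, and has such a coordinate with $cLz_i\ge-4\eps\lambda m\geq-16\eps t$. Replacing sums by maxima only lowers entries, so $\|\Theta\|_1\ge2^{-16\eps t}$ at every leaf. Opponent may pass from round $t$ onwards, so the same bound holds after round $t$. By Lemma~\ref{lem:sim}, applied to $2^{16\eps t}\delta_y$,
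\begin{equation}\label{eq:deep}
v_T(x)\le2^{16\eps t}\,v_T(y)\qquad\text{for all $T$ of depth at most }t .
\end{equation}

\mypar{Arbitrary tests}
The inequality $v_T^\gamma(x)\le v_T(y)$ holds for constants and is preserved by $+_p$ and $\oplus$. So we may assume that $T$ starts with a prefix. Let $T_t$ keep the constants lying under exactly $t$ prefixes, and let $T_{\le}$ keep those under at most $m^*$ prefixes. In both, replace all other constants by $0$. These tests have the same outcomes as tests of depth at most $t$ and $m^*$, respectively, and their outcomes are at most $v_T$. Outcomes are subadditive in the constants. By the premise, \eqref{eq:deep} and \eqref{eq:tail},
\[
v^\gamma_T(x)\le\gamma\,v_{T_\le}(x)+\sum_{t>m^*}\gamma^tv_{T_t}(x)
\le\Bigl(\gamma+\sum_{t>m^*}(\gamma2^{16\eps})^t\Bigr)v_T(y)\le v_T(y).
\]
This completes the proof.\qed

\section{Conclusion and future work}

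The trace semantics of~\cite{BSV22} become decidable as soon as a fixed positive error per step is allowed, and no smaller order of tolerance suffices. With this error, combining probability and nondeterminism costs no more than nondeterminism alone: the problem is PSPACE-complete. Decidability extends from traces to all finite may tests.

For tests we have only shown that the depth $m^*$ is computable. The pigeonhole argument in Lemma~\ref{lem:pump} makes it very large, and we do not know the complexity of the problem. We have also not treated must testing with branching tests, or systems with silent steps.

\begin{thebibliography}{CKMP22}\small
\bibitem[Ale97]{Ale97} K.~S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25, 1997.
\bibitem[Bla56]{Bla56} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1956.
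\bibitem[BSV22]{BSV22} F.~Bonchi, A.~Sokolova, V.~Vignudelli. The theory of traces for systems with nondeterminism, probability, and termination. \emph{Log. Methods Comput. Sci.} 18(2), 2022.
\bibitem[Bur92]{Bur92} D.~Burago. Periodic metrics. \emph{Adv. Soviet Math.} 9, 1992.
\bibitem[CD16]{CD16} T.~Colcombet, L.~Daviaud. Approximate comparison of functions computed by distance automata. \emph{Theory Comput. Syst.} 58, 2016.
\bibitem[CKMP22]{CKMP22} D.~Chistikov, S.~Kiefer, A.~Murawski, D.~Purser. The big-O problem. \emph{Log. Methods Comput. Sci.} 18(1), 2022.
\bibitem[CL89]{CL89} A.~Condon, R.~Lipton. On the complexity of space bounded interactive proofs. \emph{FOCS}, 1989.
\bibitem[DGM17]{DGM17} L.~Daviaud, P.~Guillon, G.~Merlet. Comparison of max-plus automata and joint spectral radius of tropical matrices. \emph{MFCS}, 2017.
\bibitem[FKS20]{FKS20} N.~Fijalkow, S.~Kiefer, M.~Shirmohammadi. Trace refinement in labelled Markov decision processes. \emph{Log. Methods Comput. Sci.} 16(2), 2020.
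\bibitem[GO10]{GO10} H.~Gimbert, Y.~Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. \emph{ICALP}, 2010.
\bibitem[Gun94]{Gun94} J.~Gunawardena. Min-max functions. \emph{Discrete Event Dyn. Syst.} 4, 1994.
\bibitem[HHOS18]{HHOS18} G.~van Heerdt, J.~Hsu, J.~Ouaknine, A.~Silva. Convex language semantics for nondeterministic probabilistic automata. \emph{ICTAC}, 2018.
\bibitem[JY02]{JY02} B.~Jonsson, W.~Yi. Testing preorders for probabilistic processes can be characterized by simulations. \emph{Theoret. Comput. Sci.} 282, 2002.
\bibitem[KS88]{KS88} N.~N. Krasovskii, A.~I. Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.
\bibitem[Paz71]{Paz71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.
\bibitem[Seg95]{Seg95} R.~Segala. \emph{Modeling and Verification of Randomized Distributed Real-Time Systems}. PhD thesis, MIT, 1995.
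\bibitem[SM73]{SM73} L.~Stockmeyer, A.~Meyer. Word problems requiring exponential time. \emph{STOC}, 1973.
\bibitem[TB97]{TB97} J.~Tsitsiklis, V.~Blondel. The Lyapunov exponent and joint spectral radius of pairs of matrices are hard---when not impossible---to compute and to approximate. \emph{Math. Control Signals Systems} 10, 1997.
\bibitem[YL92]{YL92} W.~Yi, K.~G. Larsen. Testing probabilistic and nondeterministic processes. \emph{PSTV}, 1992.
\end{thebibliography}

\end{document}
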